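\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CP}{\mathbf{CP}^{2}}
\newcommand{\CPb}{\overline{\mathbf{CP}}{}^{2}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sig}{\Sigma}
\newcommand{\Lam}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\sign}{\mathrm{sign}}

\begin{document}

\title[Sums of ruled surfaces]{Sums of ruled surfaces and exotic
smooth structures with $b^+=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

How many smooth structures does a small rational surface carry? For
$\CP\#m\,\CPb$ with $m<9$, the first exotic structures were found by
Kotschick \cite{K} ($m=8$), J.~Park \cite{P} ($m=7$), and Stipsicz and
Szab\'o \cite{SS} ($m=6$). Fintushel and Stern \cite{FS2} then proved that
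for $m=6,7,8$ there are infinitely many minimal, nonsymplectic smooth
structures. Park, Stipsicz, and Szab\'o \cite{PSS} added the case $m=5$,
which is also treated at the end of \cite{FS2}. These proofs perform knot
surgery on a specially chosen elliptic fibration, find an immersed sphere in
the result, blow up, and rationally blow down, following the Seiberg-Witten
invariants and their chambers through each step. Later constructions
\cite{ABP,AP,BKi,FPS} reach smaller values of $m$, at the price of several
torus surgeries and careful work with based loops in the complements of
surfaces. More recently Lidman and Piccirillo \cite{LP} gave a short
construction of one exotic manifold with $m=5$, using Heegaard Floer homology.

Here we prove the whole theorem, for $m=5,6,7,8$ at once, with one symplectic
sum and one torus surgery (Theorem~\ref{main}). Both summands are blowups of
$T^2\times S^2$, and they are joined along genus two surfaces made from closed
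braids. The number of strands of one braid determines $m$. Two features keep
the argument short. The fundamental groups that we must compute are quotients
of $\Z^2$, so they are found by solving two linear equations. Also, the
canonical class of the sum behaves as a limit of symplectic classes, so that
Taubes' inequality determines the basic classes. The only gluing theorem
needed from gauge theory is one application of the torus surgery formula of
\cite{MMS}. We use no knot surgery, rational blowdown, blowup, or
wall-crossing formula.

The closest earlier constructions are those of Baykur and Korkmaz \cite{BKo}
and Akhmedov and Monden \cite{AM}, who obtain symplectic examples with $m=7,8$
as twisted fiber sums of genus two Lefschetz fibrations on blowups of
$T^2\times S^2$. Akhmedov \cite{A} had already used such a summand to kill a
fundamental group. Braided symplectic tori come from \cite{FS1}, and our
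surfaces are modeled on one which Akhmedov and B.~D.~Park \cite{AP} build in
$T^4\#\CPb$ from a braid with two strands. Producing a family from a single
torus, and showing that one term of the surgery formula vanishes by compressing
a surface, are ideas of \cite{S,FS3,FPS}. The determination of the basic
classes imitates Witten's argument for surfaces of general type \cite{W}.

\section{Seiberg-Witten invariants, symplectic sums, and torus surgery}

\subsection{Seiberg-Witten invariants}
Let $X$ be a closed oriented $4$-manifold whose first homology has no torsion.
We identify $H_2(X)$ with $H^2(X)$. If $b^+>1$, the Seiberg-Witten invariant
is an integer-valued function $\SW_X$ on the characteristic classes of
$H_2(X;\Z)$, and $k$ is \emph{basic} if $\SW_X(k)\ne0$. If $X$ is simply
connected with $b^+=1$ and $b^-\le8$, we write $\SW_X$ for the invariant
defined with small perturbations. It is independent of the metric, since a
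class whose moduli space has nonnegative dimension has positive square and so
meets no wall (see \cite{S}). In both cases $|\SW_X|$ is preserved by
orientation-preserving diffeomorphisms and by $k\mapsto-k$. We use the
following standard facts.

\begin{itemize}
\item[(a)] A basic class satisfies $k^2\ge 2e(X)+3\,\sign(X)$.

\item[(b)] (Adjunction \cite{KM}.) A basic class is orthogonal to every
embedded torus of square $0$. This holds in both cases, because it needs only
that the unperturbed equations have a solution for every metric. If $b^+>1$
and $X$ contains a torus of positive square, there are no basic classes.

\item[(c)] (Taubes \cite{T1,T2}.) If $b^+>1$ and $\omega$ is a symplectic form
with canonical class $K$, then $|\SW_X(\pm K)|=1$, and every basic class
satisfies $|k\cdot\omega|\le K\cdot\omega$, with equality only for $k=\pm K$.

\item[(d)] In the case $b^+=1$, if $X$ is symplectic and has a basic class,
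then $|\SW_X(K)|=1$.
\end{itemize}
Fact (d) is a form of the same theorems of Taubes (see also \cite{LL}). The
invariant $\SW^\omega$ in the chamber of $\omega$ agrees with $\SW_X$ on
classes with $k\cdot\omega<0$. It equals $\pm1$ on $-K$, and it vanishes unless
$k\cdot\omega\ge-K\cdot\omega$. A basic class $k$ has positive square, so after
a change of sign $k\cdot\omega<0$. Then $-K\cdot\omega<0$ as well, and (d)
follows.

Recall also that in a quadratic space of signature $(1,m)$, the orthogonal
complement of a vector $v$ with $v^2>0$ is negative definite. Hence
\begin{equation}\label{cone}
(v\cdot w)^2\ge v^2\,w^2,\quad\text{with equality only if $w$ is a multiple
of $v$.}
\end{equation}

\subsection{Symplectic sums}\label{sum}
Let $\Sig\subset R$ and $\Sig'\subset R'$ be connected symplectic surfaces in
closed symplectic $4$-manifolds, with equal areas and opposite
self-intersections, and let $\phi:\Sig'\to\Sig$ be an orientation-preserving
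diffeomorphism. Let $W$ and $W'$ be the complements of open tubular
neighborhoods of the surfaces. Glue their boundaries by a circle bundle map
which covers $\phi$ and reverses the fibers. By Gompf's theorem
\cite[Theorem~1.4]{G}, $W\cup W'$ has a symplectic form whose cohomology class
and canonical class restrict on $W$ and $W'$ to those of $R$ and $R'$. This
form can be chosen to depend smoothly on the given ones.

\subsection{Torus surgery}\label{surgery}
Let $\Lam$ be a torus of square $0$ in a closed $4$-manifold $M$ with $b^+=2$
and $b^-\le9$. Let $N$ be the complement of an open tubular neighborhood of
$\Lam$, let $\mu\subset\partial N$ be a meridian, and let
$\lambda\subset\partial N$ be a pushoff of an essential simple loop on $\Lam$.
Suppose that
\begin{equation}\label{hyp}
\pi_1(N)\cong\Z\ \text{ is generated by $\lambda$, and $\mu$ is trivial in
$\pi_1(N)$.}
\end{equation}
For $n\ge0$ form $X_n=N\cup(T^2\times D^2)$, attaching $\partial D^2$ along
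$\lambda+n\mu$. Then $X_n$ is simply connected and has the Euler
characteristic and signature of $M$. Thus $b^\pm(X_n)=b^\pm(M)-1$.

The class of $\Lam$ is primitive, since $\mu$ bounds in $N$. The group
$H_2(N;\Z)$ maps onto $\Lam^\perp\subset H_2(M;\Z)$. It also maps onto
$H_2(X_n;\Z)$, since $\lambda+n\mu$ has infinite order in $H_1(N;\Z)$.
Dividing $H_2(N;\Z)$ by the radical of its intersection form therefore gives
an isometry $H_2(X_n;\Z)\cong\Lam^\perp/\Z\Lam$. With suitable homology
orientations, the formula of Morgan, Mrowka, and Szab\'o \cite{MMS} reads
\begin{equation}\label{mms}
\SW_{X_n}(k)=\SW_{X_0}(k)+n\sum_{\tilde k}\SW_M(\tilde k),
\end{equation}
where $\tilde k$ runs over the characteristic classes in $\Lam^\perp$ which
project to $k$. For this form of the formula, including the case $b^+=1$, see
\cite[\S2]{FPS}.

\section{Braided surfaces of genus two}

Give $T^2=\R^2/\Z^2$ coordinates $(x,y)$, and give
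$S^2=\mathbf{C}\cup\{\infty\}$ the coordinate $z$. Fix a smooth map
$g:\R/\Z\to S^1\subset\mathbf{C}$ of degree one with $g(x)=1$ for
$|x|\le\frac13$. For $q\ge1$ consider the following surfaces in
$T^2\times S^2$:
\[ A=\{z^q=g(x)\},\qquad B=T^2\times\{0\},\qquad S=\{(0,0)\}\times S^2. \]
The torus $A$ is a $q$-fold cover of $T^2$, and over $|x|\le\frac13$ it
consists of horizontal sheets at the $q$th roots of unity. Its projection to
$S^2$ lies in a circle, so $A$, like $B$ and $S$, is symplectic for any sum of
positive area forms on the factors. The tori $A$ and $B$ are disjoint. The
sphere $S$ meets $B$ at $z=0$ and meets $A$ at the $q$ roots of unity.

Smooth the double points of $A\cup S\cup B$ at $z=0$ and $z=1$, and blow up
the other $q-1$. This produces an embedded surface of genus two. Blow up
$r\ge0$ further points of this surface, chosen on $B$ near
$(x,y)=(\frac12,0)$. We obtain a genus two surface
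\[ \Sig\subset R(q,r)=(T^2\times S^2)\,\#\,(q-1+r)\,\CPb. \]
Write $E_j$ for the first $q-1$ exceptional classes and $E_i'$ for the last
$r$. The canonical class is $K_R=-2B+\sum E_j+\sum E_i'$, and
$\Sig=(q+1)B+S-2\sum E_j-\sum E'_i$. Hence
\begin{equation}\label{classes}
\Sig^2=6-2q-r,\qquad K_R+\Sig=(q-1)B+S-\sum E_j .
\end{equation}

Let $a_1\subset B$ and $a_2\subset A$ be the curves lying over $y=\frac12$,
and let $b_1=\{x=\frac14,\,z=0\}$ and $b_2=\{x=\frac14,\,z=1\}$. These form a
standard system of curves on $\Sig$. In $\pi_1(R(q,r))=\Z^2$ we have
\begin{equation}\label{curves}
a_1=(1,0),\qquad b_1=(0,1),\qquad a_2=(q,0),\qquad b_2=(0,1).
\end{equation}

\begin{lem}\label{sphere}
In $R(2,0)$ there is an embedded sphere of square $-1$ which meets $\Sig$
transversely in a single point.
\end{lem}

\begin{proof}
The proper transform of $S$ has normal bundle $\mathcal O(-1)$, and the proper
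transforms of $A$ and $B$ each meet its tubular neighborhood in one fiber. Let
$s$ be a meromorphic section of $\mathcal O(-1)$ with simple poles at these two
fibers and no other poles. Near a pole the graph of $\delta s$ has the form
$uv=\delta$, which is the model for smoothing a double point. So for small
$\delta$ we may, after an isotopy, take $\Sig$ to be this graph inside the
neighborhood. Since the bundle has degree $-1$, the section $s$ has just one
zero, which is simple. The zero section is the required sphere.
\end{proof}

\begin{lem}\label{forms}
There is a smooth path of symplectic forms on $R(q,r)$, indexed by
$0<\ve\le1$, which have canonical class $K_R$, make $\Sig$ symplectic of area
$2$, and whose cohomology classes tend to $K_R+\Sig$ as $\ve\to0$.
\end{lem}

\begin{proof}
Fix a small closed round disk $D\subset T^2$ about $(0,0)$, and small disjoint
closed round disks $D_1,\dots,D_{q-1}\subset S^2$ about the $q$th roots of
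unity other than $1$. Choose area forms on $T^2$ and $S^2$ which are constant
multiples of the Euclidean form near each disk, give each disk area $1$, and
give the rest of each factor area $\ve$.

The polydisk $D\times D_j$ contains a standard symplectic ball which meets $A$
and $S$ in its two coordinate disks, each of area $1$. Use these balls for the
first $q-1$ blowups. Then the proper transforms are symplectic and each $E_j$
has area $1$. At the two remaining double points the branches are coordinate
planes in a Darboux chart, so they can be smoothed symplectically. Make the
last $r$ blowups in small balls meeting the surface in a coordinate disk, with
the area of each $E_i'$ less than $\ve$. These choices can be made smoothly in
$\ve$. Trivializing the resulting family of pairs over $(0,1]$, we get a path
of forms on the fixed pair $(R(q,r),\Sig)$.

As $\ve\to0$, the areas of the basis classes $B,S,E_j,E_i'$ tend to
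$1,q-1,1,0$. By \eqref{classes} these are their products with $K_R+\Sig$. In
particular the area of $\Sig$ tends to $(K_R+\Sig)\cdot\Sig=2$. Rescaling by
factors which tend to $1$ makes it exactly $2$.
\end{proof}

\section{Families with $5\le b^-\le8$}

Fix $m\in\{5,6,7,8\}$ and put $p=9-m$, so that $1\le p\le4$. Take the two pairs
\[ \Sig\subset R=R(2,0),\qquad \Sig'\subset R'=R(p,\,8-2p). \]
By \eqref{classes}, $\Sig^2=2$ and $(\Sig')^2=-2$. Let $\phi:\Sig'\to\Sig$ be a
diffeomorphism matching the standard curves, followed by the Dehn twist about
$a_1$ which sends the class $b_1$ to $b_1-a_1$. Let
\[ M=W\cup_Y W' \]
be the symplectic sum, where $Y$ is the common boundary of $W$ and $W'$.
Lemma~\ref{forms} and \S\ref{sum} give a path of symplectic forms $\omega_\ve$
on $M$. Let $K$ be their canonical class. There are $8-p$ blowups in all, so
\begin{equation}\label{numbers}
e(M)=12-p,\qquad \sign(M)=p-8,\qquad K^2=2e(M)+3\,\sign(M)=p.
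\end{equation}

Next we choose the torus. Let $U\subset T^2$ be a thin annulus about the
circle $x=\frac14$. Let $V\subset S^2$ be an annulus, with
$\infty\in\partial V$, which separates $1$ from $0$ and from the other $p$th
roots of unity. Then $U\times V$ misses $\Sig'$, and we may assume that it
lies in the interior of $W'$. Let $\Lam$ be its core torus, let
$N=M\setminus\operatorname{int}(U\times V)$, and let
\[ \lambda=\{x=\tfrac14,\ z=\infty\}\subset\partial N. \]
Note that $\Lam$ is nullhomologous in $R'$, so $\omega_\ve\cdot\Lam=0$.

\begin{lem}\label{pi}
The groups $\pi_1(N)$ and $\pi_1(M)$ are both infinite cyclic, generated by
$\lambda$. In particular \eqref{hyp} holds.
\end{lem}

\begin{proof}
By Lemma~\ref{sphere}, the circle fiber of $Y$ is nullhomotopic in $W$.
Killing this fiber in $\pi_1(W)$, $\pi_1(Y)$, and $\pi_1(W')$ gives
$\pi_1(R)$, $\pi_1(\Sig')$, and $\pi_1(R')$. So by van Kampen's theorem
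$\pi_1(M)$ is the pushout of
\[ \Z^2=\pi_1(R)\ \longleftarrow\ \pi_1(\Sig')\ \longrightarrow\
\pi_1(R')=\Z^2 . \]
Shrinking the core of $V$ toward $z=1$ isotopes $\Lam$ to the torus in $Y$
lying over $b_2$. Removing this torus from the boundary of $W$ or $W'$ does not
affect the fundamental group. Hence $\pi_1(N)$ is the same pushout with
$\Sig'\setminus b_2$ in place of $\Sig'$. The first homology of
$\Sig'\setminus b_2$ is generated by $a_1$, $b_1$, and a parallel copy of
$b_2$.

In either diagram both arrows send $a_1,b_1$ to a basis of $\Z^2$. So the
pushout is the abelian group generated by $a_1,b_1$, with one relation for each
remaining curve, equating its two images. By \eqref{curves} and the choice of
$\phi$, the curves of $\Sig'$ satisfy
\begin{align*}
b_2&=a_1+b_1, & a_2&=2a_1 &&\text{in }\pi_1(R),\\
b_2&=b_1,     & a_2&=p\,a_1 &&\text{in }\pi_1(R').
\end{align*}
The relation from $b_2$ is $a_1=0$. The relation from $a_2$, which is present
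only for $M$, follows from this one. Thus both groups are infinite cyclic on
$b_1$, which is the class of $\lambda$. The map $\pi_1(N)\to\pi_1(M)$ is
therefore an isomorphism, and the meridian of $\Lam$ lies in its kernel.
\end{proof}

Since $b_1(M)=1$, \eqref{numbers} gives $b^+(M)=2$ and $b^-(M)=m+1$. Let $X_n$
be the manifolds obtained by surgery on $\Lam$ as in \S\ref{surgery}. They are
simply connected with $b^+=1$ and $b^-=m$. Their intersection forms are odd,
because the signature $1-m$ is not divisible by $8$. Closed simply connected
smooth $4$-manifolds with isomorphic forms are homeomorphic \cite{F}, so we
have:

\begin{prop}\label{homeo}
Every $X_n$ is homeomorphic to $\CP\#m\,\CPb$.\qed
\end{prop}

\section{The basic classes of $X_n$}

We evaluate the two terms on the right side of \eqref{mms}.

\begin{lem}\label{basic}
The only basic classes of $M$ are $\pm K$.
\end{lem}

\begin{proof}
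Let $k$ be basic. The circle bundle $Y$ has nonzero Euler number, so
$H_2(Y;\R)$ is spanned by the tori lying over simple closed curves in $\Sig$.
These have square $0$ in $M$, and by (b) $k$ restricts to zero in $H^2(Y;\R)$.
It therefore comes from $H^2(M,Y;\R)\cong H_2(W;\R)\oplus H_2(W';\R)$; write
$k=w+w'$ accordingly. In $R$ we have $\Sig\cdot w=0$, so by Lemma~\ref{forms}
\[ \lim_{\ve\to0}\ \omega_\ve\cdot w=(K_R+\Sig)\cdot w=K_R\cdot w=K\cdot w. \]
The same holds for $w'$. Thus $\omega_\ve\cdot k\to K\cdot k$ for every basic
class $k$, including $K$ itself. Letting $\ve\to0$ in Taubes' inequality (c)
gives
\[ |K\cdot k|\le K^2=p. \]

On the other hand $k^2\ge p$ by (a), so $(K\cdot k)^2\le K^2\,k^2$. By (b),
both $k$ and $K$ lie in $\Lam^\perp$, and $\Lam^\perp/\Z\Lam$ has signature
$(1,m)$. By \eqref{cone}, $k\equiv tK$ modulo $\Lam$ for some real $t$, and the
two inequalities force $t=\pm1$. Since $\omega_\ve\cdot\Lam=0$, it follows that
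$|k\cdot\omega_\ve|=K\cdot\omega_\ve$. The equality case of (c) gives
$k=\pm K$.
\end{proof}

\begin{lem}\label{zero}
The manifold $X_0$ has no basic classes.
\end{lem}

\begin{proof}
In each of $R$ and $R'$, the torus $T^2\times\{\infty\}$ has square $0$ and
meets the genus two surface transversely in one point. After an isotopy of
$\phi$ these points correspond, and the two punctured tori join to form a genus
two surface $G\subset N$ of square $0$. The class $S-3B\in H_2(R;\Z)$ is
orthogonal to $\Sig$, so it is represented in $W$, and it has intersection
number $1$ with $G$. Hence $G$ is nonzero in $H_2(X_0;\R)$.

The surface $G$ meets $\partial N$ in the annulus $U\times\{\infty\}$, whose
core $\lambda$ does not separate $G$. In $X_0$ the circles of this annulus
parallel to $\lambda$ bound parallel disks $\{\mathrm{pt}\}\times D^2$.
Replacing the annulus by the disks at its two ends gives an embedded torus
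homologous to $G$. By (a) and (b), a basic class $k$ of $X_0$ would satisfy
$k^2\ge p>0$ and $k\cdot G=0$. But then $k^\perp$ would be negative definite
and would contain the nonzero class $G$ of square $0$.
\end{proof}

Let $K_n\in H_2(X_n;\Z)\cong\Lam^\perp/\Z\Lam$ be the image of $K$. It is
characteristic, and $K_n^2=p>0$. The two lemmas, together with (c) and
\eqref{mms}, give:

\begin{prop}\label{key}
We have $|\SW_{X_n}(\pm K_n)|=n$, and $\SW_{X_n}$ vanishes on all other
classes.\qed
\end{prop}

Recall that a $4$-manifold is \emph{minimal} if it contains no smoothly
embedded sphere of square $-1$.

\begin{thm}[{\it cf.} \cite{FS2,PSS}]\label{main}
For each $m=5,6,7,8$, the manifolds $X_n$, $n\ge1$, are minimal, pairwise
nondiffeomorphic, and homeomorphic to $\CP\#m\,\CPb$. For $n\ge2$ they admit no
symplectic structure.
\end{thm}

\begin{proof}
The homeomorphism type is given by Proposition~\ref{homeo}. A diffeomorphism
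between two of the $X_n$ preserves orientation, since the signature is nonzero.
It therefore preserves the maximum of $|\SW_{X_n}|$, which is $n$.

Suppose that $X_n$, $n\ge1$, contains a sphere $E$ of square $-1$. Then $X_n$
has a $\CPb$ summand, and complex conjugation of that summand gives a
self-diffeomorphism acting on homology by $k\mapsto k+2(k\cdot E)E$. By
Proposition~\ref{key} it sends $K_n$ to $\pm K_n$. The plus sign is impossible
because $K_n\cdot E$ is odd. The minus sign would make $K_n$ a multiple of $E$,
contrary to $K_n^2>0$. So $X_n$ is minimal, and in particular it is not
diffeomorphic to $\CP\#m\,\CPb$.

For $n\ge2$ the function $|\SW_{X_n}|$ is nonzero and never takes the value
$1$. By (d), no symplectic form induces the given orientation. For the other
orientation, join the punctured sphere of Lemma~\ref{sphere} across $Y$ to a
punctured torus $T^2\times\{z\}$ in $W'$, where $z\notin V$ is near $\infty$.
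This gives a torus of square $-1$ in $N$. When the orientation of $X_n$ is
reversed, this torus has square $+1$ and $b^+=m>1$, so (b) and (c) exclude a
symplectic form.
\end{proof}

\end{document}
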